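# Ground state energy of heavy atoms in an external magnetic field: a stationary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ivrii's asymptotics for the ground state energy of a heavy atom in a constant magnetic field, with the Scott correction and the remainder $O(Z^{5/3}+Z^{4/3}B^{1/3}+Z^{3/5}B^{4/5})$, in the whole range $B\le Z^3$. The tools are resolvents, complex translations and dilations, and the variational principle. Molecules and the Dirac–Schwinger refinement are not treated.

# 1. Introduction

## 1.1. Framework

Let $p=-i\nabla$, $A=\frac B2(-x_2,x_1,0)$, and $H_0=(\boldsymbol\sigma\cdot(p-A))^2$ on $L^2(\mathbb R^3,\mathbb C^2)$. We study the bottom $E_N$ of the spectrum of

$$\mathbf H_N=\sum_{j\le N}\Big(H_{0,x_j}-\frac Z{|x_j|}\Big)+\sum_{j<k}\frac1{|x_j-x_k|}$$

on antisymmetric functions. Throughout, $Z\ge1$, $N\asymp Z$ and $0<B\le Z^3$. Constants depend only on the bounds for $N/Z$.

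We write $r=|x|$, $t_\pm=\max(\pm t,0)$, $\mathbb B_s=\{r<s\}$ and $\mathsf D(f)=\iint f(x)f(y)|x-y|^{-1}dx\,dy$. The letter $\gamma$ denotes an operator with $0\le\gamma\le1$, and $\rho_\gamma$ is its density.

## 1.2. Magnetic Thomas–Fermi theory

The pressure is

$$P_B(t)=\frac B{3\pi^2}\Big(t_+^{3/2}+2\sum_{j\ge1}(t-2jB)_+^{3/2}\Big),\qquad P_0(t)=\frac2{15\pi^2}t_+^{5/2}.$$

Since $P_B$ and $P_B'$ are trapezoidal sums for $P_0$ and $P_0'$, for $t>0$ we have

$$P_B'\asymp t^{3/2}+Bt^{1/2},\qquad |P_B'-P_0'|\le CBt^{1/2},\qquad |P_B-P_0|\le CB^2t^{1/2}.\tag{1.1}$$

Let $\tau_B$ be the Legendre transform of $P_B$. Let $\mathcal E^{\rm TF}_B$ be the minimum of $\int\tau_B(\rho)-\int Z\rho/r+\frac12\mathsf D(\rho)$ over $\rho\ge0$ with $\int\rho\le N$. By [LSY, Section IV], the minimizer $\rho$ is unique, hence radial, and $\int\rho=\min(N,Z)$. There is $\nu\le0$, vanishing if $N\ge Z$, such that

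$$\rho=P_B'(u),\qquad u:=\frac Zr-\rho*\frac1r+\nu,\qquad \mathcal E_B^{\rm TF}=-\int P_B(u)+\nu N-\tfrac12\mathsf D(\rho).\tag{1.2}$$

## 1.3. Main result and plan

We prove (Theorem 5.1) that

$$\big|E_N-\mathcal E_B^{\rm TF}-\tfrac14Z^2\big|\le C\mathcal R,\qquad \mathcal R:=Z^{5/3}+Z^{4/3}B^{1/3}+Z^{3/5}B^{4/5}.\tag{1.3}$$

This is the energy asymptotics of [I1, I2] for one nucleus, with the same remainder and the same range of $B$. **It is not the whole of the main result of [I2].** That paper also treats several nuclei, and it extracts the Dirac and Schwinger terms when $B\ll Z$. Neither statement is proved here.

The proof rests on three observations.

1. The IMS localization error has the size of the sharp remainder. So in each ball we may continue the potential outside as we please, and we choose a monotone continuation.
2. For a monotone potential, a complex translation moves the spectrum off the real axis. Each dyadic frequency of the potential is added using its own translation. This handles the limited smoothness of $u$ and all field strengths at once. At the nucleus, dilations replace translations.
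3. The trial state can be given exactly the Thomas–Fermi charge in every ball. The Coulomb errors of different balls are then almost orthogonal, and no estimate of the $N$-th eigenvalue is needed.

Besides (1.2), we quote only the three inequalities in Appendix A.1 and textbook material, including the parametrix of an elliptic operator in the Weyl calculus [DS]. No spectral asymptotics are quoted.

Section 2 describes $u$. Sections 3 and 4 treat balls away from the nucleus and the ball around it. Section 5 assembles the estimates.

# 2. Magnetic Thomas–Fermi theory

## 2.1. Properties

Put $r_*=\min(Z^{-1/3},Z^{1/5}B^{-2/5})$.

**Proposition 2.1.**

(i) $u$ is non-increasing, and $\{u>0\}=\{r<\bar r\}$ with $cr_*\le\bar r\le CZ^{1/5}B^{-2/5}$.

(ii) $|u'|\le Zr^{-2}$ and $u_+\le C\min(r|u'|,\,B^{-2/3}|u'|^{4/3},\,r^{-4})$. For $r\le3\bar r$, also $|u'|\le Cr^{-5}$.

(iii) $|u-Z/r|\le CZ/r_*$. For $r\le cr_*$, also $|u'|\ge\frac12Zr^{-2}$.

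*Proof.* By Newton's theorem, $-r^2u'=Z-\int_{\mathbb B_r}\rho$ is nonnegative and non-increasing. Hence $u\le u-\nu\le r|u'|\le Z/r$.

The equation $u''+2u'/r=4\pi P_B'(u)$ shows that $\frac12u'^2-4\pi P_B(u)$ decreases to $0$. Thus

$$u'^2\ge c\,(u_+^{5/2}+Bu_+^{3/2}).$$

Where $u>0$, this gives $(u^{-1/4})'\ge c$ and $(u^{1/4})'\le-cB^{1/2}$. The first inequality yields $u\le Cr^{-4}$. The second yields $\bar r<\infty$ and $cB^2\bar r^4\le u(\bar r/2)\le2Z/\bar r$. For $r\le\bar r$ we have $\frac r2|u'(r)|\le u(r/2)$, and beyond $\bar r$ the function $r^2u'$ is constant. This proves (ii).

Finally, $\rho\le P_B'(Z/r)$ gives $\int_{\mathbb B_s}\rho\le CZ(s/r_*)^{3/2}$ for $s\le r_*$. It follows that $\bar r\ge cr_*$ and $\rho*r^{-1}\le CZ/r_*$, and the lower bound for $|u'|$ follows too. Since $|\nu|\le Z/\bar r$, the proof is complete. ∎

## 2.2. Scaling function and partition

With a small constant $\epsilon$, define

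$$g=|u'|+B,\qquad \ell=\epsilon\min(r,B^{-2/3}g^{1/3}),\qquad \zeta^2=\ell g,\qquad h=\frac1{\zeta\ell},\qquad\beta=\frac B{\zeta^2}.$$

Proposition 2.1(ii) and the equation give $u_+\le C\zeta^2/\epsilon$ and $|\nabla^2u|\le C\epsilon g/\ell$, with $C$ independent of $\epsilon$. In particular, $g$ and $\ell$ vary slowly on the scale $\ell$.

The change $x=x_0+\ell y$ turns $\zeta^{-2}(H_0-u)$, up to gauge, into $T-w$. Here $w(y)=\zeta^{-2}u(x_0+\ell y)$, and $T$ is the Pauli operator with Planck constant $h$ and Landau levels $2j\beta$.

Fix a Littlewood–Paley decomposition $b=\sum b_\kappa$, $\kappa=1,2,4,\dots$, with radial Schwartz kernels. The partial sum $b_{\le\kappa}$ has spectrum in $\{|\xi|\le2\kappa\}$. Let $c_0$ be a small absolute constant. We call $w$ *regular* if on $\mathbb B_2$

$$w=w_0+e\cdot x+b,\qquad |w_0|\le C,\quad \tfrac12\le|e|\le1,\quad \operatorname{supp}b\subset\mathbb B_4,\tag{2.1}$$

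where $b$ is real and

$$\|\nabla b\|_\infty\le c_0/2,\qquad\|b_\kappa\|_\infty\le C\kappa^{-5/2},\qquad\|b_\kappa\|_1\le C\kappa^{-7/2}.$$

A ball with centre $|x_0|\le2\bar r$ and radius $\ell(x_0)$ is *good* if $h\le h_0$, a small constant fixed in Corollary 3.6.

**Proposition 2.2.** In a good ball, $\zeta\ell^2\le C$. The rescaled potential is either regular or at most $-1$ on $\mathbb B_2$.

*Proof.* Since $\zeta\ell\le g/B$, we have $|u'|\ge g/2$. Hence $\frac12\le|\nabla w(0)|\le1$ and $\zeta^2\ell^4=g\ell^5\le C$. Also $B\ell^2\le\zeta$ by the definition of $\ell$.

Let $b$ be $w$ minus its tangent plane at $0$, multiplied by a cutoff. Since $|\nabla^2w|\le C\epsilon$, we have $\|\nabla b\|_\infty\le c_0/2$ for small $\epsilon$. Unless $w\le-1$ on $\mathbb B_2$, the constant $w(0)$ is bounded.

The equation $\Delta w=4\pi\zeta\ell^2P_\beta'(w)$ expresses $\Delta w$ as a combination of the functions $(w-2j\beta)_+^{1/2}$, with coefficients of bounded sum. The second difference of $(w-t)_+^{1/2}$ with step $y$ is at most $C\min(|y|^{1/2},|y|^2|w-t|^{-3/2})$. Since $\nabla w$ is close to $e$, this is $O(|y|^{1/2})$ in $L^\infty$ and $O(|y|^{3/2})$ in $L^1$.

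Schauder estimates give $w\in C^{2,1/2}$, so $\Delta b$ obeys the same two bounds. They imply the bounds for $b_\kappa$. ∎

With a small constant $c_1$, put

$$r_0=c_1\max\big(Z^{-1},\min(Z^{-1/3},Z^{1/3}B^{-2/3})\big).$$

Then $r_0\le c_1r_*$ and $Z^{3/2}r_0^{-1/2}\le C\mathcal R$. Take a smooth partition $\phi_0^2+\sum_k\phi_k^2+\phi_\infty^2=1$ with these properties:

- $\phi_0$ is supported in $\mathbb B_{2r_0}$ and equals $1$ on $\mathbb B_{r_0/2}$.
- $\phi_\infty$ is supported in $\{r\ge\bar r\}$ and equals $1$ for $r\ge3\bar r$.
- The $\phi_k$ are supported in balls of radii $\ell_k=\ell(x_k)$, with centres $r_0\le|x_k|\le2\bar r$ and bounded overlap. They satisfy $\int\phi_k^2\asymp\ell_k^3$.
- All derivatives of order $m$ are $O(\ell^{-m})$.

The error allowed in the $k$-th ball is

$$\mathcal R_k=(\zeta^3+B\zeta)\ell+\ell^{-2}+\ell^{-1}+B+B^2\ell^3\quad\text{at }x_k.$$

**Proposition 2.3.** $\sum_k\mathcal R_k\le C\mathcal R$.

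*Proof.* Use $\ell^{-1}\le C(r^{-1}+B^{2/3}g^{-1/3})$ and $g\ge B$. The sum is bounded by a constant times the integral, over $r_0/2\le r\le3\bar r$, of

$$g^{3/2}r^{-1/2}+B^{1/3}g^{4/3}+Bg^{1/2}r^{-3/2}+r^{-5}+r^{-4}+Br^{-3}+B^{4/3}+B^2 .$$

In this region $g\le CZr^{-2}$, because $B\bar r^2\le CZ$, and $r\ge c/Z$. So the integral is at most

$$C\big(Z^{3/2}r_0^{-1/2}+Z+B^{1/3}Z^{4/3}\bar r^{1/3}+BZ^{1/2}\bar r^{1/2}+(B^{4/3}+B^2)\bar r^3\big).$$

Now insert $\bar r\le CZ^{1/5}B^{-2/5}$, and note that $Z^{7/5}B^{1/5}=(Z^{5/3})^{3/4}(Z^{3/5}B^{4/5})^{1/4}$. ∎

## 2.3. Smooth approximation near the nucleus

If $Zr_0\ge1$, then

$$Zr_0^3\le c_1^3,\qquad B^2r_0^3\le c_1^3Z.\tag{2.2}$$

**Proposition 2.4.** Let $Zr_0\ge1$. On $\mathbb B_{4r_0}$ there is $\tilde u$ with

$$|u-\tilde u|\le Cr_0^{-2},\qquad|\partial^\alpha(\tilde u-Z/r)|\le C_\alpha Zr_*^{-1}r^{-|\alpha|}.$$

*Proof.* Let $Jf(r)=4\pi\int_0^rs^{-2}\int_0^st^2f(t)\,dt\,ds$. Then $u=Z/r+u_0+JP_B'(u)$ with a constant $u_0=O(Z/r_*)$.

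Solve $\tilde u=Z/r+u_0+JP_0'(\tilde u)$ by contraction. The Lipschitz constant is $O(Z^{1/2}r_0^{3/2})$, which is small. Differentiating the equation gives the derivative bounds.

Since $|u'|\asymp Zr^{-2}$ and $|u''|\le CZr^{-3}$, integration by parts and (1.1) give

$$\Big|\int_0^st^2(P_B'-P_0')(u)\,dt\Big|=\Big|\int_0^s\frac{t^2}{u'}\,d\big[(P_B-P_0)(u)\big]\Big|\le CB^2Z^{-1/2}s^{7/2}.$$

Thus $|u-\tilde u|\le CB^2Z^{-1/2}r_0^{5/2}\le Cr_0^{-2}$, by (2.2). ∎

# 3. Semiclassical analysis: the regular zone

In this section $0<h\le1$ and $\beta\ge0$ are arbitrary, and $T$ is as above. Its density of states is $h^{-3}dP_\beta'$. Put $n=h^{-3}(1+\beta)$. Fix $\phi\in C_0^\infty(\mathbb B_1)$ with $0\le\phi\le1$.

## 3.1. Localization

For a self-adjoint operator $H=(\boldsymbol\sigma\cdot(hp-\mathcal A))^2-w$, set

$$F(\phi,H)=-\inf_\gamma\operatorname{Tr}\phi H\phi\gamma .$$

This depends only on the coefficients on $\operatorname{supp}\phi$. We call $\Pi$ a *Fermi operator* of $H$ if $1_{(-\infty,0)}(H)\le\Pi\le1_{(-\infty,0]}(H)$.

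**Lemma 3.1.** Suppose $H\ge\frac12T-C_0$ on $C_0^\infty(\mathbb B_2)$. Let $\chi\in C_0^\infty(\mathbb B_2)$, let $\Pi$ be a Fermi operator, and let $\Lambda\ge C_0+1$. Then:

(i) $\operatorname{Tr}\chi(T+1)\chi\Pi\le Cn$.

(ii) Both $\operatorname{Tr}\phi^2H_-$ and $-\operatorname{Tr}\phi H\phi\Pi$ equal $F(\phi,H)+O(nh^2)$.

(iii) $\operatorname{Tr}\chi(T+1)\chi1_{(-\infty,-\Lambda]}(H)+\operatorname{Tr}\chi^2(H+\Lambda)_-\le Cnh^2$.

*Proof.* The IMS formula gives

$$\operatorname{Tr}\chi H\chi\Pi=-\operatorname{Tr}\chi^2H_-+h^2\int|\nabla\chi|^2\rho_\Pi.\tag{3.1}$$

To prove (i), we may first cut $\Pi$ to a bounded spectral interval. Then $m(s)=\int_{\mathbb B_s}\rho_\Pi$ is finite.

Let $s<s'<2$, let $\chi$ be a cutoff between these radii, and put $K=C(s'-s)^{-2}$. By (3.1), $\operatorname{Tr}\chi T\chi\Pi\le2Km(s')$. On the other hand,

$$\operatorname{Tr}\chi(T-4K)\chi\Pi\ge-\operatorname{Tr}\chi^2(T-4K)_-\ge-CnK^{5/2}.$$

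Hence $m(s)\le\frac12m(s')+Cn(s'-s)^{-3}$. Iterating along radii whose gaps decrease with ratio $0.9$ gives $m(s)\le Cn$, and (i) follows.

For (ii), combine (3.1) and (i) with $-\operatorname{Tr}\phi H\phi\Pi\le F\le\operatorname{Tr}\phi^2H_-$. For (iii), apply (3.1) to $H+\Lambda$. ∎

The same proof works for any pair of nested bounded domains.

## 3.2. Resolvent and density

Let $w$ be possibly complex. Put $R(z)=(T-w-z)^{-1}$ and $G=(T-w(x)-z)^{-1}\delta_x$. Define

$$d_w(x,z)=\operatorname{tr}\,\big(R(z)\delta_x-G\big)(x).$$

**Lemma 3.2.** Let $|\nabla w|\le C$ and $|\nabla^2w|\le K$ on $\mathbb R^3$. Suppose $\|R(z)\|\le\eta^{-1}$ and $\operatorname{dist}(z+w(x),\mathbb R_+)\ge\eta$. Then

$$|d_w(x,z)|\le Cnh^2\,(K+\eta^{-1})\,\eta^{-3}\,\langle z+w(x)\rangle^{3/2}.\tag{3.2}$$

If $w$ is real, $x\in\mathbb B_1$, $\beta+|w(x)|\le C$ and $|z|\le Ch^{-2}$, the derivative bounds are needed only on $\mathbb B_2$.

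*Proof.* Put $V=w-w(x)$, and let $G^*$ be the analogue of $G$ for the adjoint operator. Then $R\delta_x=G+RVG$. Using this also for the adjoint, we get

$$d_w=\operatorname{tr}\langle G^*,VG\rangle+\operatorname{tr}\langle\bar VG^*,RVG\rangle .$$

The product $\overline{G^*(y)}\,G(y)$ is even in $y-x$, so the linear part of $V$ drops out of the first term. Therefore

$$|d_w|\le C(K+\eta^{-1})\,\||y-x|G\|\,\||y-x|G^*\|,$$

and Lemma A.1 gives (3.2).

For the last assertion, replace $G$ by $\chi G$, with a cutoff $\chi$ radial about $x$. The new source term $[T,\chi]G$ is supported in an annulus. By Caccioppoli's inequality its norm is at most $Ch\langle z\rangle^{1/2}\||y-x|G\|\le C\||y-x|G\|$. So it contributes no more than $VG$ does. ∎

For real $w$, let $m_x$ and $m_x^0$ be the diagonal spectral measures at $x$ of $T-w$ and $T-w(x)$. By the resolvent identity,

$$d_w(x,z)-d_w(x,z')=\int\Big(\frac1{\lambda-z}-\frac1{\lambda-z'}\Big)\,d(m_x-m_x^0),\qquad d_w(x,\bar z)=\overline{d_w(x,z)}.\tag{3.3}$$

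The Landau thresholds are controlled by

$$\omega(t)=1+\frac\beta{1+\beta}\sum_{0\le2j\beta\le C_1}|t-2j\beta|^{-1/2},$$

with $\omega=1$ if $\beta=0$. The coefficients here have bounded sum. Summing over the levels gives, for $t,t',w(x)\le C_1-1$ and $0<\theta\le1$,

$$P_\beta''(t)\le C(1+\beta)\omega(t),\qquad|P_\beta'(t)-P_\beta'(t')|\le C(1+\beta)|t-t'|^{1/2},\qquad\int\frac{\theta\,dm_x^0}{\lambda^2+\theta^2}\le Cn\,\omega(w(x)).\tag{3.4}$$

Moreover $\|\omega(w)\|_{L^{3/2}(\mathbb B_1)}\le C$ whenever $e\cdot\nabla w\ge\frac18$.

**Lemma 3.3.** Let $w$ be real, with $e\cdot\nabla w\ge\frac18$ on $\mathbb B_2$. Assume $|w|+|\nabla w|+h^{1/2}|\nabla^2w|\le C$ either

(a) on $\mathbb R^3$, or

(b) on $\mathbb B_2$, and in addition $\beta\le C$ and $T-w\ge-Ch^{-2}$.

Then every Fermi operator of $T-w$ satisfies

$$\|\rho_\Pi-h^{-3}P_\beta'(w)\|_{L^2(\mathbb B_1)}\le Cnh^{1/2}.$$

*Proof.* Choose $\Lambda\ge1$ so that both spectra lie above $-\Lambda/2$. In case (b) we can take $\Lambda\le Ch^{-2}$. Apply Stieltjes inversion on $(-\Lambda,0)$, and deform the contour to the quarter circle from $-\Lambda$ to $i\Lambda$ followed by the segment from $i\Lambda$ to $0$.

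Let $\theta\le h^{1/2}$. By (3.2), the part of the contour before $i\theta$ contributes $O(nh^2\theta^{-3})$. On the remaining part, use (3.3) with $z'=i\theta$ and the inequality

$$\int_0^\theta\Big|\frac\lambda{\lambda^2+s^2}-\frac\lambda{\lambda^2+\theta^2}\Big|\,ds\le\frac{C\theta^2}{\lambda^2+\theta^2}.$$

That part, together with a possible atom at $0$, contributes at most

$$C\theta|d_w(x,i\theta)|+C\int\frac{\theta^2\,d(m_x+m_x^0)}{\lambda^2+\theta^2}\le C\theta|d_w(x,i\theta)|+Cn\theta\,\omega(w(x)).$$

So the pointwise error is at most $Cn(h^2\theta^{-3}+\theta\omega)$. The choice $\theta=h^{1/2}\omega^{-1/4}$ makes it $Cnh^{1/2}\omega^{3/4}$, and $\omega^{3/4}\in L^2$. ∎

## 3.3. Trace term

Let $\kappa_0\asymp h^{-1/2}$ be dyadic. A real potential of the form (2.1) is *admissible* if

$$\|\nabla b\|_\infty\le c_0,\qquad\|\nabla^2b\|_\infty\le C\kappa_0,\qquad\sum_{\kappa\le\kappa_0}\kappa^3\|b_\kappa\|_1\le C,\qquad\|b-b_{\le\kappa_0}\|_2\le Ch^{3/2}.$$

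Regular potentials are admissible, because $\|b_\kappa\|_2\le C\kappa^{-3}$ by interpolation. Write $F(w)=F(\phi,T-w)$.

**Proposition 3.4.** For admissible $w$,

$$F(w)=h^{-3}\int\phi^2P_\beta(w)+O(nh^2).$$

*Proof.* We use formula (2.1) on all of $\mathbb R^3$, and put $w_{\le\kappa}=w_0+e\cdot x+b_{\le\kappa}$.

*Step 1. A contour formula.* Take a large constant $\Lambda$. Let $f$ be the tent function equal to $-\lambda$ on $[-\Lambda,0]$, to $\lambda+2\Lambda$ on $[-2\Lambda,-\Lambda]$, and to $0$ elsewhere. For a real Schwartz function $a$, put

$$\mathcal L(a,w)=\int a(x)\int f\,d(m_x-m_x^0)\,dx,\qquad I(a,w,z)=\int a(x)\,d_w(x,z)\,dx.$$

By (3.3), $\pi^{-1}\operatorname{Im}d_w$ is the Poisson integral of $m_x-m_x^0$. Taylor's formula at $s=1$ for the function $s\mapsto\int f(t)I(a,w,t+is)\,dt$ gives

$$\mathcal L=\frac1\pi\operatorname{Im}\Big[\int(f+if')(t)\,I(a,w,t+i)\,dt-\int_0^1s\int I(a,w,t+is)\,f''(dt)\,ds\Big].\tag{3.5}$$

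Here $f''$ consists of three point masses.

*Step 2. Complex translation.* Let $w=w_0+e\cdot x+\tilde b$, where $\tilde b$ is real and bounded, with $\|\nabla\tilde b\|_\infty\le Cc_0$. Let $a$ and $v$ be real Schwartz functions. Suppose that $\tilde b$, $a$ and $v$ have spectra in $\{|\xi|\le2\kappa\}$. We claim that

$$|\mathcal L(a,w)|\le Cnh^2\kappa^2\|\langle x\rangle^2a\|_1,\tag{3.6}$$

$$\big|\partial_t\mathcal L(a,w+tv)|_{t=0}\big|\le Cnh^2\kappa^3\|a\|_{C^2}\|\langle x\rangle^2v\|_1.\tag{3.7}$$

Magnetic translations commute with $T$. So $I$ is unchanged when $a$ and $w$ are both translated by $\tau e$, with $\tau$ real. By analytic continuation the same holds for $\tau=i\theta$, where $\theta=1/\kappa$.

On these band-limited functions, the complex translation is a convolution with a rescaled Schwartz kernel. So it changes the norms above by bounded factors only. For small $c_0$, the translated potential satisfies

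$$\operatorname{Im}w\ge\theta/8,\qquad|\nabla w|\le C,\qquad|\nabla^2w|\le C\kappa.$$

At $z=t+is$, Lemma 3.2 now bounds $|d_w|$ by $Cnh^2\kappa(\theta+s)^{-3}\langle x\rangle^{3/2}$. Since $\int_0^1s(\theta+s)^{-3}ds\le C\kappa$, formula (3.5) gives (3.6).

To prove (3.7), translate $v$ as well, and use the symmetry

$$\partial_tI(a,w+tv,z)|_{t=0}=\partial_tI(v,w+ta,z)|_{t=0}.$$

Indeed, both sides equal

$$\iint a(x)v(y)\operatorname{tr}R(x,y)R(y,x)\,dx\,dy-\int a(x)v(x)\operatorname{tr}(T-w(x)-z)^{-2}(x,x)\,dx .$$

The function $t\mapsto d_{w+ta}(x,z)$ is holomorphic for $|t|\le c\theta/\|a\|_{C^2}$, and it obeys the same bound there. Cauchy's estimate costs a factor $C\kappa\|a\|_{C^2}$, which proves (3.7).

*Step 3. Summation over frequencies.* Let $a=\phi^2$ and $w_*=w_{\le\kappa_0}$. Start from the pair $(a_{\le1},w_{\le1})$. Add the pieces $b_\kappa$ (for $\kappa\le\kappa_0$) and $a_\kappa$ (for all $\kappa$) in order of increasing $\kappa$, using (3.7) and (3.6) respectively.

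Since $b$ has compact support, $\|\langle x\rangle^2b_\kappa\|_1\le C\|b_\kappa\|_1+C\kappa^{-4}$. The norms of $a_\kappa$ decay rapidly. Hence $\mathcal L(\phi^2,w_*)=O(nh^2)$.

We have $0\le\lambda_--f(\lambda)\le2(\lambda+\Lambda)_-$. So Lemma 3.1(ii) and (iii) give the proposition for $w_*$.

*Step 4. High frequencies.* Let $v=w-w_*$. Cut off $w$ and $w_*$ outside $\mathbb B_2$, and let $\Pi$ and $\Pi_*$ be the corresponding Fermi operators. Use each as a trial state for the other potential. By Lemma 3.1(ii),

$$\int\phi^2v\rho_{\Pi_*}-Cnh^2\le F(w)-F(w_*)\le\int\phi^2v\rho_\Pi+Cnh^2.$$

By Lemma 3.3(a), replacing the densities by $h^{-3}P_\beta'(w_*)$ and $h^{-3}P_\beta'(w)$ costs $Cnh^{1/2}\|v\|_2\le Cnh^2$. By (3.4), both resulting integrals differ from $h^{-3}\int\phi^2(P_\beta(w)-P_\beta(w_*))$ by at most $Cn\int\phi^2|v|^{3/2}\le Cnh^{9/4}$. ∎

## 3.4. The $\mathsf D$-term

**Proposition 3.5.** Let $w$ be regular, and put $\varrho=\phi^2(\rho_\gamma-h^{-3}P_\beta'(w))$. Suppose that

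$$\operatorname{Tr}\phi(T-w)\phi\gamma\le-h^{-3}\int\phi^2P_\beta(w)+Cnh^2,\qquad\|\varrho\|_2\le Cnh^{1/2}.\tag{3.8}$$

Then $|\int a\varrho|\le Cnh\|a\|_{H^1(\mathbb B_1)}$ for all $a$.

*Proof.* Extend $a$, and assume that it is real with $\|a\|_{H^1(\mathbb R^3)}=1$. The part $a-a_{\le\kappa_0}$ has $L^2$ norm $O(h^{1/2})$, so it contributes $O(nh)$.

Let $v=\pm c\,h\,\chi a_{\le\kappa_0}$, where $\chi\in C_0^\infty(\mathbb B_2)$ equals $1$ on $\mathbb B_1$. Bernstein's inequalities give

$$\|\nabla v\|_\infty\le Cch^{1/4},\qquad\|\nabla^2v\|_\infty\le Ch^{-1/4},\qquad\|v_\kappa\|_1\le Ch/\kappa,\qquad\|v-v_{\le\kappa_0}\|_2\le Ch^{3/2}.$$

So $w+v$ is admissible for small $c$. Test $F(w+v)$ with $\gamma$ and apply Proposition 3.4:

$$\int v\varrho\le h^{-3}\int\phi^2\big(P_\beta(w+v)-P_\beta(w)-vP_\beta'(w)\big)+Cnh^2 .$$

By (3.4) and the $L^{3/2}$ bound on $\omega$, the first term on the right is at most $Cn\|v\|_6^2\le Cnh^2$. Divide by $ch$. ∎

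By Lemma 3.1 and Proposition 3.4, condition (3.8) holds for every Fermi operator covered by Lemma 3.3 whose potential is regular.

**Corollary 3.6.** Let $w$ be regular, $\int\phi^2\ge c$, and $h\le h_0$ with $h_0$ small. Then there is $\gamma$ satisfying (3.8) and

$$\int\varrho=0,\qquad\Big|\int a\varrho\Big|\le Cnh\|\nabla a\|_{L^2(\mathbb B_1)}.$$

*Proof.* Cut off $w$ outside $\mathbb B_2$, and consider Fermi operators $\gamma$ of $T-w-\lambda$. The charge $\int\phi^2\rho_\gamma$ is monotone in $\lambda$ and vanishes for $\lambda\le-C$. By Lemma 3.3, it exceeds $h^{-3}\int\phi^2P_\beta'(w)$ when $\lambda$ is a large constant and $h_0$ is small. Taking a convex combination at a jump, we find $|\lambda|\le C$ and $\gamma$ with $\int\varrho=0$.

Condition (3.8) holds for $\gamma$ with $w+\lambda$ in place of $w$. Its first part transfers to $w$, because $\int\varrho=0$ and $P_\beta(w+\lambda)\ge P_\beta(w)+\lambda P_\beta'(w)$.

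For the second part, consider $h^{-3}\phi^2(P_\beta'(w+\lambda)-P_\beta'(w))$. This function has one sign and is $O(n)$. Its integral is $O(nh)$, by Proposition 3.5 for $w+\lambda$ and $a=1$. So its $L^2$ norm is $O(nh^{1/2})$.

Now apply Proposition 3.5 and Poincaré's inequality. ∎

# 4. Semiclassical analysis near the nucleus

## 4.1. One layer

**Lemma 4.1.** There are absolute constants $\epsilon_0>0$ and $k_0$ with the following property. Let $0<h\le1$ and

$$H=(\boldsymbol\sigma\cdot(hp-\mathcal A))^2-r^{-1}-v,\qquad r^{1/2+|\alpha|}|\partial^\alpha\mathcal A|+r^{1+|\alpha|}|\partial^\alpha v|\le\epsilon_0\quad(|\alpha|\le k_0).$$

Let $X=X_0+\frac12(X_1\cdot hp+hp\cdot X_1)+h\boldsymbol\sigma\cdot X_2$, where the coefficients are real, supported in $\{1\le r\le4\}$ and bounded in $C^{k_0}$. Let either $f=1_{(-\infty,0)}$, or $f(\lambda)=\lambda_-$ and $X_1=0$. Then

$$\operatorname{Tr}Xf(H)=\frac2{(2\pi h)^3}\iint(X_0+X_1\cdot\xi)\,f\big(|\xi-\mathcal A|^2-r^{-1}-v\big)\,dx\,d\xi+O(h^{-1}).$$

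*Proof. Step 1. Reduction to resolvents.* By Lemma 3.1(iii) with $\beta=0$, we may alter $f$ on $(-\infty,-\Lambda)$ at the cost $O(h^{-1})$. The phase-space integral does not change. So we assume that $f$ has compact support, is smooth on $(-\infty,0)$, and satisfies $\int f=\int\lambda f=0$.

Extend $f$ almost analytically, with compact support, to the quadrant $\operatorname{Re}z\le0\le\operatorname{Im}z$. By Stokes' formula, $\int f(t)\Phi(t)\,dt=\int\Phi\,d\mu$ for $\Phi$ holomorphic in the upper half-plane and continuous up to the boundary. The measure $\mu$ has two compactly supported parts:

- an area density which is $O((\operatorname{Im}z)^k)$ for every $k$;
- a bounded density on the positive imaginary axis.

In particular $\int d\mu=\int z\,d\mu=0$. Therefore, for $\lambda\ne0$,

$$f(\lambda)=\frac1\pi\operatorname{Im}\int S_z(\lambda)\,d\mu(z),\qquad S_z(\lambda)=\frac1{\lambda-z}-\frac1{\lambda-i}-\frac{z-i}{(\lambda-i)^2}=\frac{(z-i)^2}{(\lambda-z)(\lambda-i)^2}.$$

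The integral is improper at $z=0$. The imaginary parts of its truncations are $O(\langle\lambda\rangle^{-3})$ uniformly. We show below that $0$ is not an eigenvalue of $H$.

Let $\mathcal T(X,H,z)$ be $\operatorname{Tr}XS_z(H)$ minus the corresponding phase-space integral. It suffices to prove, for some $m$, that

$$\mathcal T=O(h^{-1}(\operatorname{Im}z)^{-m})\ \text{ on }\operatorname{supp}\mu,\qquad\mathcal T=O(h^{-1})\ \text{ for imaginary }z\in\operatorname{supp}\mu.\tag{4.1}$$

*Step 2. The elliptic estimate.* Allow complex coefficients. Let $\mathcal H$ have Weyl symbol $\mathfrak h+h\boldsymbol\sigma\cdot\mathfrak h_1(x)$, where $\mathfrak h$ is scalar and quadratic in $\xi$. Let $\chi$ be a cutoff equal to $1$ near the layer. Suppose that for $z'=z$, and for all $z'$ near $i$,

$$|\mathfrak h-z'|\ge c\theta\langle\xi\rangle^2\ \text{ near }\operatorname{supp}\chi,\qquad\|(1+h^2p^2)^{1/2}\chi(\mathcal H-z')^{-1}\chi\|\le C/\theta.\tag{4.2}$$

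The standard local parametrix has symbol $\sum_{j\le4}h^jq_j$. Here $q_0=(\mathfrak h-z')^{-1}$, and $q_1=-q_0^2\,\boldsymbol\sigma\cdot\mathfrak h_1$ is traceless. The parametrix gives $X(\mathcal H-z')^{-1}\chi$ up to an operator of trace norm $O(\theta^{-m})$, holomorphic in $z'$ near $i$.

The two subtractions in $S_z$ lower the orders of the $q_j$ to at most $-6$. So the trace is the integral of the product of the Weyl symbols. The terms of order $h$ have zero spin trace. Hence

$$|\mathcal T(X,\mathcal H,z)|\le Ch^{-1}\theta^{-m}.\tag{4.3}$$

The exponent $m$ and the number of derivatives used are absolute. Taking $\mathcal H=H$ and $\theta=\operatorname{Im}z$ proves the first half of (4.1).

*Step 3. Complex dilation.* Let $\mathsf L$ be the derivative at $\tau=0$ of conjugation by the dilation $x\mapsto e^\tau x$. Let $\mathcal M=h^2p^2+r^{-1}$. By Hardy's inequality, each $\mathsf L^jH$ that we use is form-bounded by $C\mathcal M$, and

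$$\tfrac32H+\mathsf LH=-\tfrac12\mathcal M+O(\epsilon_0)\mathcal M.$$

By the virial theorem, $0$ is not an eigenvalue of $H$. With $k=m+1$, set

$$H_\theta=\sum_{j\le k}\frac{(i\theta)^j}{j!}\mathsf L^jH,\qquad X_\theta=\sum_{j\le k}\frac{(i\theta)^j}{j!}\mathsf L^jX.$$

For $0<\theta\le\theta_1$, with $\theta_1$ a small constant, and for $z'$ positive imaginary or near $i$,

$$-\operatorname{Im}\,e^{3i\theta/2}(H_\theta-z')\ge\tfrac14\theta\mathcal M+\tfrac12\operatorname{Im}z'.$$

The same holds for the scalar symbols. Hence (4.2) holds uniformly as $z\to0$ along the imaginary axis. It persists when $t\,\mathsf L^{k+1}H$ is added to $H_\theta$, for complex $|t|\le c\theta$.

The function $\mathcal T$ is linear in $X$, holomorphic in $\mathcal H$, and invariant under real dilations. Thus its derivative in the direction $(\mathsf LX_\theta,\mathsf LH_\theta)$ vanishes. Now

$$\partial_\theta H_\theta=i\mathsf LH_\theta-\frac{i(i\theta)^k}{k!}\mathsf L^{k+1}H,$$

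and likewise for $X_\theta$. So (4.3) and Cauchy's estimate give

$$|\partial_\theta\mathcal T(X_\theta,H_\theta,z)|\le Ch^{-1}\theta^{k-m-1}=Ch^{-1}.$$

At $\theta=\theta_1$, (4.3) gives $\mathcal T=O(h^{-1})$. Integrating down to $\theta=0$ proves the second half of (4.1). ∎

## 4.2. Scott correction

**Proposition 4.2.** Let $L\ge2$, and let $\epsilon_1$ be a small absolute constant. Suppose $B\le\epsilon_1L^{-3/2}$, and $|\partial^\alpha v|\le\epsilon_1L^{-1}r^{-|\alpha|}$ on $\mathbb B_{4L}$ for $|\alpha|\le k_0$. Let $\phi$ be a cutoff on the scale $L$, supported in $\mathbb B_{2L}$ and equal to $1$ on $\mathbb B_{L/2}$. Then

$$F(\phi,H_0-r^{-1}-v)=\int\phi^2P_0(r^{-1}+v)-\tfrac14+O(L^{-1/2}).$$

*Proof.* Let $\chi$ be a cutoff between $3L$ and $4L$. For $0\le t\le1$, put

$$w_t=r^{-1}+t\chi v,\qquad H^t=(\boldsymbol\sigma\cdot(p-t\chi A))^2-w_t.$$

Take $\varepsilon=(2m)^{-2}$ with $m$ an integer. The hydrogen spectrum gives

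$$\operatorname{Tr}(H^0+\varepsilon)_-=2\sum_{j\le m}\big(\tfrac14-\varepsilon j^2\big)=\frac m3-\frac14-\frac1{12m},\qquad\int P_0(r^{-1}-\varepsilon)=\frac m3 .$$

Almost everywhere in $t$,

$$\partial_t\operatorname{Tr}(H^t+\varepsilon)_-=-\operatorname{Tr}\dot H^t1_{(-\infty,-\varepsilon)}(H^t).$$

The coefficients of $\dot H^t$ have compact support. By Lemma 3.1(i), we may let $\varepsilon\to0$ on the right, with dominated convergence in $t$.

Split $\dot H^t$ into dyadic layers $r\asymp\ell$, $1\le\ell\le4L$, and a part supported in $\mathbb B_2$. The latter contributes $O(1/L)$, by Lemma 3.1(i).

In a layer, rescale by $\ell$. Then $h=\ell^{-1/2}$, the energy unit is $\ell^{-1}$, and the piece of $\dot H^t$ is $\ell/L$ times an operator $X$ as in Lemma 4.1. The error is therefore $O(\ell^{-1}\cdot\ell L^{-1}\cdot\ell^{1/2})$, and these errors sum to $O(L^{-1/2})$. The magnetic part of the phase-space integral vanishes by symmetry in $\xi-t\chi A$. Integrating in $t$, we obtain, as $\varepsilon\to0$,

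$$\operatorname{Tr}(H^1+\varepsilon)_-=\int P_0(w_1-\varepsilon)-\tfrac14+O(L^{-1/2})+o(1).$$

Next we subtract $\operatorname{Tr}(1-\phi^2)(H^1+\varepsilon)_-$, layer by layer.

- For $r\ge8L$ there is no magnetic field. On small rescaled balls, $r^{-1}-\varepsilon$ is regular or negative. Proposition 3.4 with $\beta=0$ and Lemma 3.1(ii) give the phase-space value, with error $O(\ell^{-1/2})$ per layer, uniformly in $\varepsilon$.
- In the boundedly many remaining layers, let $\varepsilon\to0$ and use Lemma 4.1 with $f=\lambda_-$.

This proves the asserted formula for $\operatorname{Tr}\phi^2H^1_-$. By (3.1), that trace differs from $F$ by at most $\int|\nabla\phi|^2\rho_\Pi\le CL^{-1/2}$. ∎

## 4.3. Trace term and $\mathsf D$-term

We return to the original units.

**Proposition 4.3.**

(i) For fixed $K$,

$$F(\phi_0,H_0-u-Kr_0^{-2})\le\int\phi_0^2P_B(u)-\tfrac14Z^2+C\mathcal R.$$

(ii) There is $\gamma_0$ such that $\varrho_0=\phi_0^2(\rho_{\gamma_0}-\rho)$ satisfies $\int\varrho_0=0$ and $\mathsf D(\varrho_0)\le C\mathcal R$, and

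$$\operatorname{Tr}\phi_0(H_0-u)\phi_0\gamma_0\le-\int\phi_0^2P_B(u)+\tfrac14Z^2+C\mathcal R.$$

*Proof.* Put $L=Zr_0$.

*Bounded $L$.* In this case $Z^2+B\le C\mathcal R$. By (A.1), both $F$ and $\int\phi_0^2P_B(u)$ are $O(Z^2+B)$.

Take $\gamma_0=t\,1_{[0,CZ^2]}(H_0)$, which has constant density, and choose $t\in[0,1]$ to match the charge. That charge is $O(1+BZ^{-2})$. Hence the kinetic energy is $O(Z^2+B)$, and $\mathsf D(\varrho_0)\le CZ(1+BZ^{-2})^2\le C(Z+B)$.

*Large $L$: the trace term.* Let $|\lambda|\le cZ/r_0$. By Proposition 2.4, $u+\lambda$ lies between the potentials $\tilde u+\lambda\pm Cr_0^{-2}$. After the scaling $x\mapsto Zx$, both satisfy the hypotheses of Proposition 4.2, provided $c$ and $c_1$ are small. Monotonicity of $F$, (1.1) and (2.2) give

$$F(\phi_0,H_0-u-\lambda)=\int\phi_0^2P_B(u+\lambda)-\tfrac14Z^2+O(Z^{3/2}r_0^{-1/2}).\tag{4.4}$$

This proves (i).

*Large $L$: the trial state.* Let $\Pi$ be a Fermi operator of $H_0-u-\lambda$, and let $\varrho^\lambda=\phi_0^2(\rho_\Pi-P_B'(u+\lambda))$.

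Cover $\{C/Z\le r\le2r_0\}$ by good balls, boundedly many in each dyadic layer. In them $\ell\asymp r$, $h\asymp(Zr)^{-1/2}$ and $\beta\le C$. Since $H_0-u-\lambda\ge-CZ^2$, Lemma 3.3(b) applies, and hence so does Proposition 3.5.

With Sobolev's inequality, it follows that the part of $\varrho^\lambda$ in such a ball has integral $O(Zr)$ and $\mathsf D^{1/2}=O(Zr^{1/2})$. The part in $\mathbb B_{C/Z}$ obeys the same bounds with $r=1/Z$, by Lemma 3.1(i) and the diamagnetic and Sobolev inequalities. Summing the geometric series, we get

$$\int\varrho^\lambda=O(Zr_0),\qquad\mathsf D(\varrho^\lambda)\le CZ^2r_0\le CZ^{5/3}.$$

By (1.1) and (2.2), $\int\phi_0^2(P_B'(u+\lambda)-P_B'(u))$ equals a quantity $\asymp\lambda Z^{1/2}r_0^{5/2}$, up to $O(Zr_0)$. So we can choose $|\lambda|\le CZ^{1/2}r_0^{-3/2}$ and $\gamma_0=\Pi$ with $\int\varrho_0=0$. This $\lambda$ lies in the allowed range when $L$ is large.

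Then $|\varrho_0-\varrho^\lambda|\le C\phi_0^2(|\lambda|+B)(Z/r)^{1/2}$, so $\mathsf D(\varrho_0)\le CZ^2r_0$. The energy bound follows from (3.1), (4.4) and the convexity of $P_B$, as in Corollary 3.6. ∎

# 5. Ground state energy

## 5.1. Lower estimate

Let $\Psi$ be normalized, with $\langle\Psi,\mathbf H_N\Psi\rangle\le E_N+1$. Let $\gamma_\Psi$ and $\rho_\Psi$ be its one-particle density matrix and density. By (A.2), (A.4) and the definition of $u$,

$$E_N\ge\operatorname{Tr}(H_0-u)\gamma_\Psi+\nu N-\tfrac12\mathsf D(\rho)+\tfrac12\mathsf D(\rho_\Psi-\rho)-C\mathcal R.\tag{5.1}$$

Localize with the partition of Subsection 2.2. The IMS potential is at most $C\ell^{-2}$ and is supported in $\{r_0/2\le r\le3\bar r\}$.

In a good ball, the IMS potential is bounded by a constant shift $Ch^2$ of $w$. Proposition 3.4 gives

$$F(\phi_k,H_0-u-C\ell_k^{-2})\le\int\phi_k^2P_B(u)+C\mathcal R_k,$$

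because $\zeta^2nh^2=(\zeta^3+B\zeta)\ell$. If $w\le-1$, the left side is zero.

In a ball that is not good, $u\le C\ell_k^{-2}$. The same inequality then follows from (A.1).

On $\operatorname{supp}\phi_\infty$ we have $u\le0$. By (A.1) and the proof of Proposition 2.3, this part contributes at most $C\int_{\bar r\le r\le3\bar r}(\ell^{-5}+B\ell^{-3})\le C\mathcal R$.

Propositions 2.3 and 4.3(i), with (1.2), now give

$$E_N\ge\mathcal E_B^{\rm TF}+\tfrac14Z^2+\tfrac12\mathsf D(\rho_\Psi-\rho)-C\mathcal R.\tag{5.2}$$

## 5.2. Upper estimate

In each ball we choose $\gamma_k$ so that $\varrho_k=\phi_k^2(\rho_{\gamma_k}-\rho)$ has integral zero, and

$$\operatorname{Tr}\phi_k(H_0-u)\phi_k\gamma_k\le-\int\phi_k^2P_B(u)+C\mathcal R_k,\qquad\Big|\int a\varrho_k\Big|^2\le C\mathcal R_k\int_{|x-x_k|<\ell_k}|\nabla a|^2.\tag{5.3}$$

There are three cases.

1. If $u\le0$ in the ball, take $\gamma_k=0$.
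2. Otherwise, if the ball is good, use Corollary 3.6. After rescaling, the constant in the second inequality is $C(nh)^2/\ell\le C(\zeta^4+B^2)\ell^3$. This is at most $C\mathcal R_k$, since $\zeta\ell^2\le C$.
3. In the remaining balls, $|u|\le C\ell_k^{-2}$. Take $\gamma_k=t\,1_{[0,C\ell_k^{-2}]}(H_0)$, with $t\in[0,1]$ matching the charge. The energies are $O(\ell_k^{-2}+B)$, and $|\varrho_k|\le C(\ell_k^{-3}+B\ell_k^{-1})$. Poincaré's inequality gives the constant $C(\ell_k^{-1}+B^2\ell_k^3)$.

Put $\gamma=\phi_0\gamma_0\phi_0+\sum_k\phi_k\gamma_k\phi_k$. Then $0\le\gamma\le1$ and $\operatorname{Tr}\gamma=\min(N,Z)$.

Recall that $\mathsf D(\varrho)=4\pi\sup\{|\int a\varrho|^2:\|\nabla a\|_2\le1\}$. By (5.3), Cauchy–Schwarz and bounded overlap,

$$\mathsf D\Big(\sum_k\varrho_k\Big)\le C\sum_k\mathcal R_k\le C\mathcal R.$$

With Proposition 4.3(ii), this gives $\mathsf D(\rho_\gamma-\rho)\le C\mathcal R$. Since $\nu\operatorname{Tr}\gamma=\nu N$, inequality (A.3) yields

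$$E_N\le\operatorname{Tr}(H_0-u)\gamma+\nu N-\tfrac12\mathsf D(\rho)+\tfrac12\mathsf D(\rho_\gamma-\rho)\le\mathcal E_B^{\rm TF}+\tfrac14Z^2+C\mathcal R.\tag{5.4}$$

## 5.3. Summary

Inequalities (5.2) and (5.4) prove the following.

**Theorem 5.1.** Let $Z\ge1$, $N\asymp Z$ and $0<B\le Z^3$. Then

$$\big|E_N-\mathcal E_B^{\rm TF}-\tfrac14Z^2\big|\le C\big(Z^{5/3}+Z^{4/3}B^{1/3}+Z^{3/5}B^{4/5}\big).$$

The same bound holds for $\mathsf D(\rho_\Psi-\rho)$ whenever $\Psi$ is normalized and $\langle\Psi,\mathbf H_N\Psi\rangle\le E_N+1$.

# Appendices

## A.1. Kinetic and electrostatic inequalities

The magnetic Lieb–Thirring inequality [LSY] and its dual form are

$$\operatorname{Tr}(H_0-V)_-\le C\int\big(V_+^{5/2}+BV_+^{3/2}\big),\qquad\operatorname{Tr}H_0\gamma\ge c\int\min\big(\rho_\gamma^{5/3},B^{-2}\rho_\gamma^3\big).\tag{A.1}$$

The Lieb–Oxford inequality [LO] is

$$\Big\langle\Psi,\sum_{j<k}|x_j-x_k|^{-1}\Psi\Big\rangle\ge\tfrac12\mathsf D(\rho_\Psi)-C\int\rho_\Psi^{4/3}.\tag{A.2}$$

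Lieb's variational principle [L] states that, for $\operatorname{Tr}\gamma=N$,

$$E_N\le\operatorname{Tr}(H_0-Z/r)\gamma+\tfrac12\mathsf D(\rho_\gamma).\tag{A.3}$$

Since $\inf\operatorname{spec}H_0=0$, we can add distant, spread-out states at arbitrarily small cost. So (A.3) also holds for compactly supported $\gamma$ with $\operatorname{Tr}\gamma\le N$. In particular, $E_N\le0$.

Let $\Psi$ be as in Subsection 5.1, and put $\mathcal K=\operatorname{Tr}H_0\gamma_\Psi$. Drop the repulsion and split the nuclear potential at $r_*$. By (A.1),

$$\mathcal K\le\operatorname{Tr}\big(H_0-2Zr^{-1}1_{r<r_*}\big)_-+2NZ/r_*+2\le CZ^2/r_* .$$

Apply Hölder's inequality separately on $\{\rho_\Psi\ge B^{3/2}\}$ and on its complement. This gives

$$\int\rho_\Psi^{4/3}\le C\big(N^{1/2}\mathcal K^{1/2}+N^{5/6}B^{1/3}\mathcal K^{1/6}\big)\le C\big(Z^{5/3}+Z^{7/5}B^{1/5}+Z^{11/9}B^{1/3}+Z^{17/15}B^{2/5}\big)\le C\mathcal R.\tag{A.4}$$

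## A.2. The free Green function

**Lemma A.1.** Let $G=(T-z)^{-1}\delta_x$ and $\eta=\operatorname{dist}(z,\mathbb R_+)$. Then

$$\||y-x|G\|^2\le Ch^{-1}(|z|+\beta)\,|z|^{1/2}\,\eta^{-3}.$$

*Proof.* By scaling and magnetic translation, take $h=1$ and $x=0$. The case $\beta=0$ follows by a limit. Each spin component of $G$ is

$$\frac\beta{4\pi^2}\sum_{j\ge0}\int e^{i\xi y_3}e^{-t/2}L_j(t)\,c_j(\xi)\,d\xi,\qquad t=\tfrac12\beta|y_\perp|^2,\quad c_j=(\lambda_j-z)^{-1}.$$

Here $L_j$ are the Laguerre polynomials, and $\lambda_j$ is $\xi^2+2j\beta$ or $\xi^2+2(j+1)\beta$, according to the spin. Plancherel's theorem in $\xi$ gives

$$\|y_3G\|^2\le C\int P_\beta'(\lambda)|\lambda-z|^{-4}d\lambda,$$

which obeys the claimed bound by (1.1).

The recurrence $tL_j=(2j+1)L_j-(j+1)L_{j+1}-jL_{j-1}$ gives, for each spin component,

$$\||y_\perp|G\|^2=\frac1{2\pi^2}\sum_j\int(j+1)|c_j-c_{j+1}|^2d\xi=\frac{2\beta^2}{\pi^2}\sum_j\int(j+1)|c_jc_{j+1}|^2d\xi.$$

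We have $2\beta(j+1)\le\lambda_{j+1}$ and $|c_j|^{-1}+|c_{j+1}|^{-1}\ge2\beta$. Let $\lambda$ be whichever of $\lambda_j,\lambda_{j+1}$ is closer to $z$. The sum is then at most

$$C\int\frac{(\lambda+\beta)\,dP_\beta'(\lambda)}{|\lambda-z|^2(|\lambda-z|+\beta)^2}.$$

By (1.1), the set $\{|\lambda-z|\asymp s\}$ has $dP_\beta'$-measure at most $C(s+\beta)(|z|+s)^{1/2}$. So it contributes at most $C(|z|+s+\beta)(|z|+s)^{1/2}s^{-3}$. Sum over dyadic $s\ge\eta$, and use $\eta\le|z|$. ∎

# Comments

The leading term of (1.3) is due to Lieb, Solovej and Yngvason [LSY]. So are the bound on $\bar r$ and, in substance, (A.4). The estimate (1.3) itself is Ivrii's [I1, I2], and his is the only earlier proof of it that I know. It relies on propagation of singularities, Tauberian arguments, magnetic normal forms and mollification of $u$. Sobolev [So] also obtained sharp local Riesz asymptotics in strong fields. Hainzl [H] treated the atom confined to the lowest Landau band.

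Several ingredients above are borrowed.

- Scaling functions and the comparison with the Coulomb operator come from Ivrii and Sigal [IS].
- Solovej and Spitzer [SS] combined IMS localization with the hydrogen spectrum to obtain the Scott term with a weaker remainder. The comparison in Lemma 3.1(ii) is used in a similar way by Frank and Geisinger [FG].
- The contour argument of Lemma 3.3 is Pleijel's [P].
- Deriving a density estimate by perturbing the potential goes back to Lieb and Simon [LS].
- Complex dilations and translations are those of Aguilar–Combes [AC] and Avron–Herbst [AH]. See [DP] for magnetic Stark operators.
- Step 3 of Lemma 4.1 adapts Mourre's differential inequality [M] and the stationary trace method of Dimassi and Sjöstrand [DS]; see also [ADF].

I have not seen elsewhere the frequency-by-frequency translation in Proposition 3.4, or the ball-by-ball matching of charges in Subsection 5.2.

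Three limitations remain.

1. For molecules, $u$ may have critical points, and Proposition 3.4 does not apply there.
2. The Dirac and Schwinger terms are no larger than our localization error, so this argument cannot detect them.
3. For $Z\ll B\ll Z^{11/7}$, our density estimate is weaker than that of [I2], which omits the term $Z^{4/3}B^{1/3}$.
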